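\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the vertex degree threshold\\ for loose spanning trees in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pehova and Petrova proved that, for large odd $n$, minimum vertex degree $(5/9+\gamma)\binom n2$ forces an $n$-vertex $3$-uniform hypergraph to contain all loose spanning trees of bounded degree. Their proof relies on the weak regularity lemma and on the degree threshold for tight Hamilton cycles. We give a short proof whose only outside tools are Azuma's inequality and the separating hyperplane theorem. The tree is embedded by a branching random walk, and its vertices of degree one then absorb the leftover. The same proof allows the tree to have maximum degree $n^{\kappa}$, for some $\kappa=\kappa(\gamma)>0$.
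\end{abstract}

\section{Introduction}

A basic question in extremal combinatorics is how large the minimum degree of a graph must be to force a given spanning subgraph. For trees of bounded degree it was answered by Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss}: minimum degree $(1/2+\gamma)n$ is enough when the number $n$ of vertices is large. Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{pss} extended this to tight trees in uniform hypergraphs of large minimum codegree.

This paper concerns $3$-uniform hypergraphs, or \emph{$3$-graphs}, under the weaker assumption of large vertex degree. We write $\delta_1$ and $\Delta_1$ for the smallest and the largest number of edges at a vertex. A \emph{loose tree} is a $3$-graph built from a single edge by repeatedly adding an edge with one old vertex and two new ones. Pehova and Petrova proved the following.

\begin{theorem}[\cite{pp}]\label{thm:pp}
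Let $\gamma>0$ and $\Delta\in\N$, and let $n$ be odd and sufficiently large. If $H$ is an $n$-vertex $3$-graph with $\delta_1(H)\ge(5/9+\gamma)\binom n2$, then every $n$-vertex loose tree $T$ with $\Delta_1(T)\le\Delta$ embeds in $H$.
\end{theorem}

As they observed, $5/9$ cannot be lowered: some loose trees of bounded degree have a perfect matching, and $5/9$ is the threshold for perfect matchings~\cite{hps}.

The proof in~\cite{pp} applies the weak hypergraph regularity lemma, and finds a tight Hamilton cycle in the reduced graph by a theorem of Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{rrrss}. The tree is wound around this cycle so as to balance the clusters, and the embedding is finished with a family of absorbing stars placed in advance. Chen and Lo~\cite{cl} later treated minimum $(k-2)$-degree in $k$-graphs for $k\ge4$. They replace the tight cycle by a more general framework, and keep regularity and the absorbing stars. Rao, Sanhueza-Matamala, Sun, Wang and Zhou~\cite{rsswz} use blow-up covers in place of regularity, for the special loose trees that are expansions of graph trees.

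We prove Theorem~\ref{thm:pp} without regularity, blow-ups, Hamilton cycles or absorbers placed in advance, and without quoting any theorem on matchings. At no extra cost, the degrees in the tree may be polynomial in $n$. The question of going beyond constant degree was raised in~\cite[Section~6]{pp}.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is $\kappa>0$ such that the following holds for all sufficiently large odd $n$. If $H$ is an $n$-vertex $3$-graph with $\delta_1(H)\ge(5/9+\gamma)\binom n2$, then every $n$-vertex loose tree $T$ with $\Delta_1(T)\le n^\kappa$ embeds in $H$.
\end{theorem}

Here is an outline of the proof, with the sources of its ideas.

\paragraph{Step 1.} Above density $5/9$ there is a perfect fractional matching in which all edges have comparable weights (Lemma~\ref{lem:fractional}). Our proof is a weighted form of the duality argument of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afhrrs}. An area computation takes the place of the Erd\H{o}s--Gallai theorem on matchings.

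\paragraph{Step 2.} We cut $T$ into small pieces and embed them in turn, each by a branching random walk that follows such a matching on the unused vertices. The walk quickly forgets its starting point, so it uses the vertices evenly whatever the shape of the piece. Hence the unused set inherits the degree condition until it is very small (Lemma~\ref{lem:almost}). Walks guided by fractional matchings were used to count Hamilton cycles by Cuckler and Kahn~\cite{ck} and, in hypergraphs, by Glock, Gould, Joos, K\"uhn and Osthus~\cite{ggjko}. The closest precedent for this step is the work of Joos and Schrodt~\cite{js}, who count spanning trees in graphs and digraphs by embedding them piece by piece in this way.

\paragraph{Step 3.} We add the last edges by exchanging used vertices for unused ones (Lemma~\ref{lem:absorb}). Absorption by such exchanges goes back to B\"ottcher, Montgomery, Parczyk and Person~\cite{bmpp} and is also used in~\cite{pss,pp}. Exchanging a vertex of degree one affects a single edge; this is the diamond switch of~\cite{rsswz}. We use the fact that most vertices of \emph{every} loose tree have degree one. Stars are therefore unnecessary, and the random edges of Step~2 already provide all the exchanges we need.

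\medskip
Section~\ref{sec:prelim} collects the preliminaries, including Step~1. Steps~2 and~3 are carried out in Sections~\ref{sec:almost} and~\ref{sec:absorb}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. We close with two remarks in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We may assume that $\gamma\le4/9$. For the rest of the paper we fix constants
\[
1/n\ll\kappa\ll1/r\ll\eps\ll\delta\ll c\ll\gamma
\]
with $r\in\N$, each chosen sufficiently small in terms of those to its right. We also fix $H$ and $T$ as in Theorem~\ref{thm:main}, and put $V=V(H)$ and $\Delta=\Delta_1(T)\le n^\kappa$.

An \emph{ordered edge} is a triple $(u,a,b)$ with $uab\in E(H)$. For $u,v\in V$ and $U\subseteq V$, let
\[
N(u,v)=\{a\in V: uva\in E(H)\},\qquad L_U(u)=\{(a,b)\in U^2: uab\in E(H)\},
\]
where $N(u,u)=\emptyset$. Thus $|L_V(u)|\ge(5/9+\gamma)n(n-1)$. A non-empty set $U\subseteq V$ is \emph{dense} if $|L_U(u)|\ge(5/9+\gamma/2)|U|^2$ for all $u\in V$, including those outside $U$. If $U$ is dense, then
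\begin{equation}\label{eq:common}
|L_U(u)\cap L_U(v)|\ge|U|^2/9\qquad\text{for all }u,v\in V.
\end{equation}

Two probability distributions are \emph{$\eps$-close} if the probabilities they give to any event differ by at most $\eps$. The expectations of any $[0,1]$-valued function then also differ by at most~$\eps$.

\subsection{Concentration}

\begin{theorem}[Azuma's inequality~\cite{azuma}]\label{thm:azuma}
In a random process, let $X_i$ be determined by the first $i$ steps and satisfy $|X_i|\le b_i$. Let $\E_i$ denote expectation conditional on the first $i-1$ steps. Then for all $j$ and all $\lambda>0$,
\[
\mathbb P\Big(\Big|\sum_{i\le j}(X_i-\E_iX_i)\Big|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{8\sum_{i\le j}b_i^2}\Big).
\]
\end{theorem}

\subsection{The structure of loose trees}

Root $T$ at any vertex. In each edge, the vertex nearest to the root is the \emph{parent} and the other two are its \emph{children}. The \emph{depth} of a vertex in a rooted tree is its distance from the root. We use a standard way of cutting up a tree (compare~\cite{js}).

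\begin{lemma}\label{lem:split}
The edges of $T$ can be partitioned into rooted subtrees $P_1,\dots,P_\ell$, where $\ell\le n^{3/4}$ and each $P_i$ has at most $n^{1/3}$ edges, so that $P_1$ has the same root as $T$ and each later $P_i$ meets $P_1\cup\dots\cup P_{i-1}$ exactly in its own root.
\end{lemma}

\begin{proof}
Let $K=\lceil n^{1/4}\rceil$. While more than $2\Delta K$ edges remain, take a deepest vertex $x$ with at least $K$ remaining edges below it. There are at most $\Delta+2\Delta(K-1)\le2\Delta K$ such edges. Remove them to form a subtree rooted at $x$. Let $P_1$ be what is left at the end, and list the removed subtrees in reverse order of removal. Finally, $2\Delta K\le n^{1/3}$ and $\ell\le1+n/(2K)\le n^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:degreeone}
There is a set $Z$ of at least $n/4$ vertices of degree one in $T$, no two of which lie in the same edge.
\end{lemma}

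\begin{proof}
The degrees sum to $3(n-1)/2$, so more than $n/2$ of them equal one. An edge contains at most two vertices of degree one. Select one from every edge that has any.
\end{proof}

Fix such a set $Z$ and such subtrees $P_1,\dots,P_\ell$, which we call \emph{pieces}. An edge of $P_i$ is \emph{deep} if its parent has depth greater than $r$ in $P_i$, and \emph{shallow} otherwise. A piece has at most $\sum_{j=0}^r\Delta(2\Delta)^j\le(2\Delta)^{r+1}$ shallow edges. Since $n^{3/4}(2n^\kappa)^{r+1}\le\eps n$,
\begin{equation}\label{eq:shallow}
\text{at most $\eps n$ edges of $T$ are shallow.}
\end{equation}

\subsection{Fractional matchings}

We describe a perfect fractional matching as a random edge whose vertices are uniformly distributed. A distribution on ordered edges is \emph{symmetric} if it is invariant under permuting the three coordinates. Its \emph{marginal} is then the distribution of any one coordinate.

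\begin{lemma}\label{lem:fractional}
Let $U$ be a dense set of size $m$. There is a symmetric distribution $p_U$ on the ordered edges of $H[U]$ whose marginal is uniform on $U$, such that $c/m^3\le p_U(e)\le1/(cm^3)$ for every ordered edge $e$ of $H[U]$.
\end{lemma}

\begin{proof}
First give each ordered edge of $H[U]$ mass $c/m^3$, using total mass $\theta\le c$. What the marginal still lacks is $(1-\theta)\mu$, where $\mu$ is the probability distribution on $U$ given by
\[
(1-\theta)\mu(u)=1/m-c|L_U(u)|/m^3.
\]
We have $(1-c)/m\le\mu(u)\le2/m$. Hence, for every $u\in U$,
\begin{equation}\label{eq:mu}
(\mu\times\mu)(L_U(u))\ge(1-c)^2(5/9+\gamma/2)\ge5/9+\gamma/3.
\end{equation}
Let $\cQ$ be the set of symmetric distributions on the ordered edges of $H[U]$ that give each of them probability at most $72/(\gamma m^3)$. It is enough to find $q\in\cQ$ with marginal $\mu$, for then $p_U=c/m^3+(1-\theta)q$ is as required. The marginals of the members of $\cQ$ form a compact convex subset of $\R^U$. By the separating hyperplane theorem, it therefore suffices to show that for every $h\colon U\to\R$ there is $q\in\cQ$ under whose marginal $h$ has mean at most $\int h\,d\mu$.

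Divide $[0,1]$ into intervals of lengths $\mu(u)$, $u\in U$, arranged in non-decreasing order of $h(u)$. Let $\pi(t)$ be the vertex whose interval contains $t$. Then $g=h\circ\pi$ is non-decreasing and $\int_0^1g=\int h\,d\mu$. The average of $g(1/3+x)+g(1-x)$ over $x\in[0,1/3]$ is $3\int_{1/3}^1g$, so we can fix an $x\in[0,1/3]$ at which this sum is at most $3\int_{1/3}^1g$. By monotonicity, $g(s)+g(t)\le3\int_{1/3}^1g$ throughout the region
\[
R=\{(s,t)\in[0,1]^2:\ \min(s,t)\le1/3+x,\ \max(s,t)\le1-x\}.
\]
The area of $R$ is
\[
(1-x)^2-(2/3-2x)^2=4/9+(1/3-x)(1/3+3x)\ge4/9.
\]
So by~\eqref{eq:mu}, for each $u\in U$ the set $R_u=\{(s,t)\in R:(\pi(s),\pi(t))\in L_U(u)\}$ has area at least $\gamma/3$.

Choose $y$ uniformly from $[0,1/3]$, and then $(s,t)$ uniformly from $R_{\pi(y)}$. The density of $(y,s,t)$ is at most $9/\gamma$. Thus $(\pi(y),\pi(s),\pi(t))$ is an ordered edge that takes each value with probability at most $(9/\gamma)(2/m)^3=72/(\gamma m^3)$. The expected sum of $h$ over its vertices is at most $3\int_0^{1/3}g+3\int_{1/3}^1g=3\int h\,d\mu$. Permuting its coordinates uniformly at random gives the desired $q$.
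\end{proof}

\section{Embedding almost all of the tree}\label{sec:almost}

We begin with a single piece, whose root has a prescribed image.

\begin{lemma}\label{lem:piece}
Let $U$ be a dense set of size $m\ge\delta n$, let $v\in V\setminus U$, and let $P$ be a piece. There is a random embedding $\psi$ of $P$ into $H$, sending the root to $v$ and all other vertices into $U$, such that for every deep edge $xyz$ of $P$ the distribution of $(\psi(x),\psi(y),\psi(z))$ is $\eps$-close to $p_U$.
\end{lemma}

\begin{proof}
We define a random edge-preserving map $\psi_0$ from the root downwards, one edge at a time, starting by sending the root to $v$. Consider an edge $xyz$ whose parent $x$ has been sent to $u$. If $x$ is the root, choose $(\psi_0(y),\psi_0(z))$ uniformly from $L_U(v)$. Otherwise choose it to be $(a,b)\in L_U(u)$ with probability $m\,p_U(u,a,b)$. These probabilities sum to one because the marginal of $p_U$ is uniform.

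In both cases each pair has probability at most $1/(cm^2)$. So, whatever the earlier choices, a new vertex lands on any given vertex with probability at most $1/(cm)$. The two children in an edge always have distinct images in $U$, and $P$ has at most $2n^{1/3}$ vertices besides the root. Hence $\psi_0$ fails to be injective with probability at most $4n^{2/3}/(cm)\le\eps/2$.

Now let $xyz$ be a deep edge with parent $x$, and follow the line of descent from the root to~$x$. From depth one onwards, the images form a Markov chain on $U$ that makes at least $r$ steps. By the symmetry of $p_U$, it moves from $u$ to $a$ with probability $m\sum_bp_U(u,a,b)$, whichever of the two children it follows. The uniform distribution is stationary for this chain. By~\eqref{eq:common}, for any two states there are at least $m^2/9$ pairs $(a,b)$ that are chosen from each of them with probability at least $c/m^2$. We can therefore couple the chain with a stationary copy so that at each step they meet with probability at least $c/9$, and then stay together. As $(1-c/9)^r\le\eps/2$, the distribution of $\psi_0(x)$ is $(\eps/2)$-close to uniform. If it were exactly uniform, the image of $(x,y,z)$ would have distribution $p_U$. So the distribution of this image is $(\eps/2)$-close to $p_U$.

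Let $\psi$ be $\psi_0$ conditioned on being injective. This conditioning changes the probability of any event by at most $\eps/2$.
\end{proof}

Next we describe the property that will let us finish the embedding. For $u\in V$, let
\[
D(u)=\{v\in V:|N(u,v)|\ge n/3\}.
\]
Then $5n^2/9\le|L_V(u)|\le|D(u)|n+(n-|D(u)|)n/3$, which gives $|D(u)|\ge n/3$. So every member of the family
\[
\cS=\{D(u):u\in V\}\cup\{N(u,v):u\in V,\ v\in D(u)\}
\]
has size at least $n/3$.

\begin{definition}
Let $\phi$ be an embedding of a subtree $T'\subseteq T$ into $H$, and let $w\in V$ and $S\in\cS$. A vertex $z\in Z$, lying in an edge $xyz$ of $T'$, is a \emph{$(w,S)$-switch} if $\phi(z)\in S$ and $\phi(x)\phi(y)w\in E(H)$.
\end{definition}

If $w$ is unused, then moving such a vertex $z$ to $w$ gives another embedding of $T'$ and frees a vertex of $S$.

\begin{lemma}[Almost spanning embedding]\label{lem:almost}
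There are a subtree $T'\subseteq T$, containing the root and at least $(1-2\delta)n$ vertices, and an embedding of $T'$ into $H$ that has at least $2\delta n$ $(w,S)$-switches for every $w\in V$ and $S\in\cS$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of the indicator functions of all the sets $N(u,v)$ and $D(u)$, together with the functions $v\mapsto|N(u,v)|/n$ for $u\in V$. Write $f(U)$ for the average of $f$ over $U$, and call $U$ \emph{typical} if $|f(U)-f(V)|\le\gamma/5$ for all $f\in\cF$. A typical set $U$ satisfies $|S\cap U|\ge|U|/5$ for all $S\in\cS$. It is also dense, since for every $u\in V$,
\[
\frac{|L_U(u)|}{|U|^2}=\frac1{|U|}\sum_{v\in U}\frac{|N(u,v)\cap U|}{|U|}\ge\frac1{|U|}\sum_{v\in U}\frac{|N(u,v)|}{n}-\frac\gamma5\ge\frac{|L_V(u)|}{n^2}-\frac{2\gamma}5\ge\frac59+\frac\gamma2.
\]

\emph{The process.} Let $m_i$ be the number of vertices of $T$ outside $P_1\cup\dots\cup P_i$. Let $k$ be the largest index with $m_k\ge\delta n$, and put $T'=P_1\cup\dots\cup P_k$. Then $m_k\le\delta n+2n^{1/3}\le2\delta n$.

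Map the root of $T$ anywhere, and let $U_0$ be the set of the other vertices of $H$. For $i=1,\dots,k$, do the following. If $U_{i-1}$ is not typical, stop. Otherwise extend the embedding to $P_i$ at random, using Lemma~\ref{lem:piece} with $U=U_{i-1}$, and let $U_i$ be the set of the $m_i$ vertices that are still unused. For $f\in\cF$, $w\in V$ and $S\in\cS$, set
\begin{align*}
X_i^f&=f(U_i)-f(U_{i-1})=\frac1{m_i}\sum_{u\in U_{i-1}\setminus U_i}\big(f(U_{i-1})-f(u)\big),\\
Y_i^{w,S}&=\frac1n\,\big|\{\text{$(w,S)$-switches in deep edges of $P_i$}\}\big|,
\end{align*}
and let both be zero if the process stops before embedding $P_i$.

These variables have absolute value at most $b_i=2|E(P_i)|/(\delta n)$, and $\sum_ib_i^2\le2\delta^{-2}n^{-2/3}$. There are $O(n^3)$ sequences $(X_i^f)_i$ and $(Y_i^{w,S})_i$. By Theorem~\ref{thm:azuma} and a union bound, with probability $1-O(n^4)\exp(-\eps^2\delta^2n^{2/3}/16)>0$ we have
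\begin{equation}\label{eq:conc}
\Big|\sum_{i\le j}(X_i^f-\E_iX_i^f)\Big|\le\eps\quad\text{and}\quad\Big|\sum_{i\le j}(Y_i^{w,S}-\E_iY_i^{w,S})\Big|\le\eps
\end{equation}
for all $f,w,S$ and all $j\le k$. Fix such an outcome.

\emph{All of $T'$ is embedded.} When $P_i$ is embedded, the image of a child in a deep edge is $\eps$-close to uniform on $U_{i-1}$, so it contributes at most $\eps/m_i$ to $|\E_iX_i^f|$. A child in a shallow edge contributes at most $1/m_i$. By~\eqref{eq:shallow},
\[
\sum_{i\le k}|\E_iX_i^f|\le\frac{\eps n+2\eps n}{\delta n}=\frac{3\eps}{\delta}.
\]
Also $|f(U_0)-f(V)|\le\eps$. By~\eqref{eq:conc}, every set $U_j$ that the process produces satisfies $|f(U_j)-f(V)|\le2\eps+3\eps/\delta\le\gamma/5$ for all $f\in\cF$. So it is typical, and the process never stops early.

\emph{There are many switches.} Fix $w$ and $S$, and consider step $i$, with $U=U_{i-1}$ and $m=|U|$. By~\eqref{eq:common}, there are at least $(m/5)(m^2/9)$ ordered edges $(v,a,b)$ with $v\in S\cap U$ and $(a,b)\in L_U(v)\cap L_U(w)$. Their total probability under $p_U$ is at least $c/45$. Hence each $z\in Z$ in a deep edge of $P_i$ becomes a $(w,S)$-switch with conditional probability at least $c/45-\eps\ge c/50$. At least $n/4-2\delta n-\eps n\ge n/5$ vertices of $Z$ lie in deep edges of $T'$, so $\sum_{i\le k}\E_iY_i^{w,S}\ge c/250$. By~\eqref{eq:conc}, the number of $(w,S)$-switches is at least $(c/250-\eps)n\ge2\delta n$.
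\end{proof}

\section{Absorbing the remaining vertices}\label{sec:absorb}

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $T'\subseteq T$ be a subtree containing the root and at least $(1-2\delta)n$ vertices. Suppose that an embedding $\phi$ of $T'$ into $H$ has at least $2\delta n$ $(w,S)$-switches for every $w\in V$ and $S\in\cS$. Then $T$ embeds in $H$.
\end{lemma}

\begin{proof}
We add the missing edges one at a time, from the root downwards. For each of them we move two vertices of $Z\cap V(T')$, and no other embedded vertex. So there are at most $2\delta n$ moves in total. No edge contains two vertices of $Z$, so a $(w,S)$-switch remains one until it is itself moved. Thus, before each move, a $(w,S)$-switch is available for every $w$ and $S$.

Let $xyz$ be the next edge, whose parent $x$ is already embedded, and put $u=\phi(x)$. As $x$ has degree at least two in $T$, it is not in $Z$ and will not be moved. Since $H$ and $T$ have the same number of vertices, there are two unused vertices $w_1,w_2\in V$. Move a $(w_1,D(u))$-switch to $w_1$. This frees a vertex $a\in D(u)$, so $N(u,a)\in\cS$. Next move a $(w_2,N(u,a))$-switch to $w_2$. This frees a vertex $b\in N(u,a)$. Now $a$ and $b$ are unused and $uab\in E(H)$, so we set $\phi(y)=a$ and $\phi(z)=b$.
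\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pp}]
Choose the constants as in Section~\ref{sec:prelim}, and note that $\kappa$ depends only on $\gamma$. Lemma~\ref{lem:almost} gives a subtree and an embedding that satisfy the hypotheses of Lemma~\ref{lem:absorb}, so $T$ embeds in $H$. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:pp} follows, because any fixed bound on the degrees of $T$ is at most $n^\kappa$ once $n$ is large.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The value $5/9$ is essential only in Lemma~\ref{lem:fractional}. The mixing of the walk and the supply of switches come from the overlap~\eqref{eq:common}, and a positive overlap needs only density above $1/2$. This suggests an approach to the conjecture of Pehova and Petrova~\cite[Conjecture~6.1]{pp} that, for every uniformity and every type of minimum degree, loose spanning trees of bounded degree have the same threshold as perfect matchings. We do not prove that conjecture here.

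The exponent $\kappa$ in Theorem~\ref{thm:main} is small because the first $r$ levels of the pieces must make up a negligible part of the tree. It would be interesting to know whether the theorem holds for all loose trees of maximum degree $o(n/\log n)$.

\end{document}
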